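\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathcal F}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Bulk spectrum and central limit theorem for random geometric graphs with diverging degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

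\begin{abstract}
The eigenvalues of an Erd\H os--R\'enyi graph with diverging mean degree $D$ have order $\sqrt D$ and follow the semicircle law. For the random geometric graph in a fixed dimension $d$, a non-degenerate limit law for the bulk of the spectrum, and Gaussian fluctuations around it, have been available only for bounded mean degree.

We treat diverging degree, for every $d\ge2$ and every rate of growth. The bulk eigenvalues have order $D^{(d-1)/(2d)}$. On this scale the empirical spectral distribution converges to a law that depends only on $d$. This law is symmetric and absolutely continuous, and it has power tails of index $2d/(d+1)$. We prove a central limit theorem for the linear eigenvalue statistics of all test functions with integrable derivative. In contrast with the Erd\H os--R\'enyi graph, the variance is of the order of the number of vertices however large $D$ is. We also show that all but a vanishing fraction of the eigenvectors delocalize.
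\end{abstract}
\maketitle

\section{Introduction}

The first question about the spectrum of a large random graph is where a typical eigenvalue lies, and the second is how the empirical distribution of the eigenvalues fluctuates. For the Erd\H os--R\'enyi graph (ERG) both have been answered in the two basic regimes. If the mean degree $D$ is bounded, the empirical spectral distribution (ESD) converges to a law that depends on $D$. If $D\to\infty$, the eigenvalues divided by $\sqrt D$ follow the semicircle law, however slowly $D$ grows \cite{TVW}. In each regime the linear eigenvalue statistics satisfy a central limit theorem (CLT) \cite{ST1,ST2}.

The basic spatial counterpart of the ERG is the random geometric graph (RGG), in which two Poisson points are joined when they are within distance $r$. Here much less is known. The work closest to ours falls into four groups.
\begin{enumerate}
\item For bounded degree, Bordenave \cite{Bor} proved convergence of the ESD. Hirsch, Nam and Otto \cite{HNO} proved the corresponding CLT for test functions with two derivatives, and with Svane they extended it to random connection models \cite{HNOS}.
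\item For diverging degree, the extreme eigenvalues are close to those of a deterministic operator \cite{KG,Bor,Mel}; see \cite{AABR,DH} for Laplacians. These eigenvalues form a vanishing fraction of the spectrum.
\item In the same regime, the spectrum has been compared with that of a grid graph \cite{Rai,HCA}, and its moments have been studied \cite{PJ}. These works do not identify the size of a typical eigenvalue or a limit law on that scale.
\item If the dimension grows fast enough with the degree, the geometry disappears from the ESD and the semicircle law holds \cite{CZ}.
\end{enumerate}
Thus, as far as we know, the analogue of the semicircle law has been missing for the RGG in fixed dimension, and so has the accompanying CLT. The regime $D\to\infty$ includes all radii at which the graph is connected with high probability.

This paper supplies both results. Our contributions are the following.
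\begin{enumerate}
\item We show that the bulk eigenvalues have order $D^{(d-1)/(2d)}$ and that the rescaled ESD converges to a law $\mu_d$ which does not depend on the growth of $D$. The law has a density and infinite variance, and we find its exact tail asymptotics.
\item We prove a CLT with normalization $\sqrt n$ for all test functions with integrable derivative. The limiting variance is also independent of the growth of $D$.
\item We prove that almost all eigenvectors delocalize as soon as $D\to\infty$.
\end{enumerate}

The exponent has a simple explanation. The neighborhoods of two vertices at distance of order one differ only in a shell of volume $r^{d-1}\asymp D^{(d-1)/d}$. The corresponding rows of the adjacency matrix are therefore at Euclidean distance of order $D^{(d-1)/(2d)}$. The bulk is governed by the surface of the ball, not by its volume.

We now describe the proof. The method of \cite{HNO} starts from polynomial test functions, which are of no use here: already the second moment of the rescaled ESD diverges. Instead we expand the indicator of the ball in a Fourier series. Low frequencies contribute a matrix of small rank, and high frequencies a matrix of small Hilbert--Schmidt norm. At the remaining frequencies the coefficients oscillate with phase $2\pi r|k|$, and we show that these deterministic phases behave like independent uniform ones. It follows that the spectral measure at a vertex converges in probability to a function of the surrounding Poisson configuration, although the degree of the vertex tends to infinity. This local limit gives the convergence of the ESD. It also determines the cost of inserting a point, which leads to the CLT. Averaging over independent phases shows that the local limit has no atoms, and absolute continuity of $\mu_d$ then follows from scaling and interlacing.

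\section{Model and main results}

Fix $d\ge2$ and let $\PP$ be a Poisson process of intensity $1$ in $\R^d$. Let $n\to\infty$ along any sequence of positive reals, and put
\[
L:=n^{1/d},\qquad W_n:=[-L/2,L/2)^d,\qquad \PP_n:=\PP\cap W_n .
\]
Let $r=r_n\to\infty$, and let $A_n$ be the adjacency matrix of the graph on $\PP_n$ in which distinct points are joined if their distance is at most $r$. All three theorems below hold in each of the following settings.
\begin{enumerate}
\item[(C)] The distance is Euclidean and $r=o(L)$.
\item[(T)] The distance is that of the torus $\R^d/L\Z^d$ and $r\le L/2$.
\end{enumerate}
Setting (C) is the model of \cite{HNO} with a growing radius. Setting (T) also allows dense graphs. With $\kappa_d$ the volume of the unit ball, define
\[
D=D_n:=\kappa_dr^d,\qquad \gamma:=\frac{d-1}{2d},\qquad \alpha:=\frac{2d}{d+1},\qquad H_n:=D^{-\gamma}A_n .
\]

\subsection{The limiting spectral distribution}

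\begin{maintheorem}[Limit law]\label{thm:lln}
There is a probability measure $\mu_d$, depending only on $d$, such that for every bounded continuous $f\colon\R\to\R$,
\[
\frac1n\Tr f(H_n)\to\int f\dd\mu_d\qquad\text{in probability.}
\]
The measure $\mu_d$ is symmetric and absolutely continuous, and its density is at most $1/(\gamma|\lambda|)$. Moreover,
\begin{equation}\label{eq:tail}
\lim_{\lambda\to\infty}\lambda^{\alpha}\mu_d((\lambda,\infty))=c_d:=\frac{\kappa_d^{2/(d+1)}}{2\pi^{1+\alpha}}\int_{-\pi/2}^{\pi/2}(\cos\theta)^\alpha\dd\theta .
\end{equation}
\end{maintheorem}

In the plane, for example, the bulk has width $D^{1/4}$ and the tail index is $4/3$. We construct $\mu_d$ as a weak limit of laws whose moments are given explicitly by \eqref{eq:moments}. On the torus, the power law \eqref{eq:tail} also describes the finite graph at every scale between the bulk and the edge; see Proposition~\ref{prop:weyl}.

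\subsection{Central limit theorem}

Let $\FF$ be the space of absolutely continuous $f\colon\R\to\R$ with
\[
\|f\|_\FF:=|f(0)|+\|f'\|_{L^1(\R)}<\infty .
\]

\begin{maintheorem}[CLT for linear eigenvalue statistics]\label{thm:clt}
For every $f\in\FF$ the limit $\sigma_f^2:=\lim_n n^{-1}\Var\Tr f(H_n)$ exists and depends only on $d$ and $f$, and
\[
\frac{\Tr f(H_n)-\E\Tr f(H_n)}{\sqrt n}\overset{\mathrm d}{\to}\mathcal N(0,\sigma_f^2).
\]
The variance $\sigma_f^2$ depends only on the even part of $f$. It is positive whenever
\begin{equation}\label{eq:pos}
f(0)\ne0\qquad\text{or}\qquad\int\big(f(\lambda)+\gamma\lambda f'(\lambda)\big)\dd\mu_d(\lambda)\ne0 .
\end{equation}
In particular, it is positive if the even part of $f$ is monotone on $[0,\infty)$ and not identically zero.
\end{maintheorem}

If $f$ is even, non-constant and monotone on $[0,\infty)$, then $\sigma_{f-c}^2>0$ for every constant $c$. So the fluctuations of order $\sqrt n$ are not caused only by the random number of vertices.

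\subsection{Eigenvectors}

For bounded degree, a positive fraction of the vertices lie in components of bounded size, and these carry localized eigenvectors. Localization in planar RGGs has been studied numerically in \cite{SD}. For diverging degree we have the following.

\begin{maintheorem}[Delocalization]\label{thm:deloc}
With the supremum taken over all orthonormal eigenbases $(\psi_j)$ of $A_n$,
\[
\sup_{(\psi_j)}\frac1n\sum_j\sum_{x\in\PP_n}|\psi_j(x)|^4\to0\qquad\text{in probability.}
\]
In particular, for every $\eps>0$, only $o(n)$ of the $\psi_j$ satisfy $\|\psi_j\|_\infty>\eps$, with probability tending to one.
\end{maintheorem}

\subsection{Related works: Erd\H os--R\'enyi graphs and random Vandermonde matrices}

For the ERG with $1\ll D\ll n$, the linear statistics of $A/\sqrt D$ have variance of order $n/D$ \cite{ST2}. The RGG therefore differs from the ERG in the scale of the bulk, in the shape of the limit and in the size of the fluctuations.

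Our truncated matrices are sums of rank-one matrices built from plane waves sampled at random points. They are multidimensional weighted versions of the random Vandermonde matrices of \cite{RD,TW}. Moment expansions over set partitions, and their use to prove moment determinacy, appear in those papers. What is new here is the treatment of the oscillating weights and the convergence in probability at a fixed root. The principle that convergence of the add-one cost yields a CLT comes from the theory of stabilization \cite{PY,Tri}. The theorems there concern one fixed functional, whereas ours changes with $n$, so we give the argument.

\subsection{Organization}

Section~\ref{sec:pre} collects standard tools, and Section~\ref{sec:local} constructs the local limit. Theorems~\ref{thm:deloc}, \ref{thm:lln} and \ref{thm:clt} are proved in Sections~\ref{sec:deloc}, \ref{sec:lln} and \ref{sec:clt}, in this order because each proof uses the previous one. Section~\ref{sec:other} treats nearest neighbor graphs. Unless stated otherwise, constants $C$ depend only on $d$.

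\section{Preliminaries}\label{sec:pre}

We write $\ee(t):=e^{2\pi it}$ and $\Lambda_n:=L^{-1}\Z^d$, so that $n^{-1}\sum_{k\in\Lambda_n}$ is a Riemann sum for $\int\mathrm dk$.

\subsection{Poisson functionals}

We use the Mecke formula \cite[Theorem 4.4]{LP} throughout. For example, let $h$ be a square-integrable function on the torus with Fourier coefficients $\hat h(k)=\int_{W_n}h(y)\ee(-k\cdot y)\dd y$. The Mecke formula and Parseval's identity give
\begin{equation}\label{eq:parseval}
\E\sum_{x\ne y\in\PP_n}|h(x-y)|^2=\sum_{k\in\Lambda_n}|\hat h(k)|^2 .
\end{equation}

Let $I_q$ be the $q$-fold Wiener--It\^o integral, with $I_0(c)=c$. For $q\ge1$ it is centered and $\E|I_q(u)|^2\le q!\|u\|_2^2$. For a bounded function $u$ on $W_n^p$, extended by zero, we have \cite[Chapter 12]{LP}
\begin{equation}\label{eq:chaos}
\sum_{y_1,\dots,y_p\in\PP_n\text{ distinct}}u(y_1,\dots,y_p)=\sum_{J\subseteq\{1,\dots,p\}}I_{|J|}\Big(\int u\prod_{j\notin J}\mathrm dy_j\Big).
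\end{equation}

Let $\nabla_xF:=F(\PP\cup\{x\})-F(\PP)$. For a real square-integrable function $Y$ of $\PP$, set
\[
\|Y\|_*^2:=\sum_{q\ge0}\frac1{(q+1)!}\int\big(\E\nabla_{x_1}\cdots\nabla_{x_q}Y\big)^2\dd x_1\cdots\mathrm dx_q .
\]
The same series with $q!$ in place of $(q+1)!$ equals $\E Y^2$ \cite[Theorem 18.6]{LP}. Hence $\|\cdot\|_*$ is a translation-invariant norm that is dominated by the $L^2$ norm, and
\begin{equation}\label{eq:fock}
\Var F=\int\|\nabla_xF\|_*^2\dd x\le\int\E(\nabla_xF)^2\dd x .
\end{equation}

Finally, let $\PP_{<x}$ consist of the points of $\PP$ whose first coordinate is smaller than that of $x$. Every square-integrable function $F$ of $\PP_n$ has the martingale representation \cite{LPm}
\begin{equation}\label{eq:clark}
F-\E F=\int\E[\nabla_xF\mid\PP_{<x}]\,\big(\PP(\mathrm dx)-\mathrm dx\big).
\end{equation}
For square-integrable integrands of the form $h(x,\PP_{<x})$, such a stochastic integral is centered and has second moment $\int\E h(x,\PP_{<x})^2\dd x$.

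\subsection{Perturbations of Hermitian matrices}

Interlacing and the inequalities of Weyl, Lidskii and Ostrowski can be found in \cite{HJ}. Throughout, $z$ is a complex number with $\eta:=\im z>0$. For a probability measure $\nu$ put $g_\nu(z):=\int(z-\lambda)^{-1}\dd\nu(\lambda)$. The \emph{spectral measure} of a Hermitian matrix $M$ at an index $x$ is the measure $\nu$ with $g_\nu(z)=(z-M)^{-1}(x,x)$. Probability measures carry the weak topology.

\begin{lemma}\label{lem:res}
If $M'=M+M_1+M_2$ with all matrices Hermitian, then
\[
\big\|(z-M')^{-1}-(z-M)^{-1}\big\|_\HS^2\le8\eta^{-2}\rank M_1+2\eta^{-4}\|M_2\|_\HS^2 .
\]
\end{lemma}

\begin{proof}
By the resolvent identity, adding $M_2$ changes the resolvent by at most $\eta^{-2}\|M_2\|_\HS$ in Hilbert--Schmidt norm. Adding $M_1$ changes it by a matrix of rank at most $\rank M_1$ and norm at most $2/\eta$.
\end{proof}

The function $\arg(1/g_\nu)$ is harmonic in the upper half-plane with values in $(0,\pi)$. Hence there is an a.e.\ unique function $\xi_\nu\colon\R\to[0,1]$, Krein's spectral shift function \cite{Kre}, such that
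\[
\arg\frac1{g_\nu(z)}=\int\frac{\eta}{|z-\lambda|^2}\,\xi_\nu(\lambda)\dd\lambda .
\]
For $f\in\FF$ define
\[
\Psi_f(\nu):=f(0)+\int f'(\lambda)\big(\xi_\nu(\lambda)-\mathbf 1\{\lambda<0\}\big)\dd\lambda .
\]

\begin{lemma}[Add-one cost]\label{lem:cost}
Let $f\in\FF$.
\begin{enumerate}
\item[(i)] The map $\Psi_f$ is continuous and bounded by $\|f\|_\FF$.
\item[(ii)] Let $M'$ be Hermitian with spectral measure $\nu$ at $x$, and let $M$ be $M'$ with row and column $x$ deleted. Then $\Tr f(M')-\Tr f(M)=\Psi_f(\nu)$.
\item[(iii)] If $\nu$ is symmetric and $f$ is odd, then $\Psi_f(\nu)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The bound is clear. Continuity holds when $f'$ is a Poisson kernel, and these kernels span a dense subspace of $L^1(\R)$.

(ii) Let $\xi(\lambda)$ be the number of eigenvalues of $M'$ above $\lambda$ minus the same number for $M$. By interlacing $\xi\in\{0,1\}$, and
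\[
\Tr f(M')-\Tr f(M)=f(-\infty)+\int f'\xi\dd\lambda .
\]
Take $f(\lambda)=\arg(z-\lambda)$. The right side is $\int\eta|z-\lambda|^{-2}\xi\dd\lambda\in[0,\pi]$. By Cramer's rule the left side is congruent to $\arg(1/g_\nu(z))$ modulo $2\pi$. So the two agree, and $\xi=\xi_\nu$ a.e.

(iii) Symmetry means $g_\nu(-\bar z)=-\overline{g_\nu(z)}$. This gives $\xi_\nu(-\lambda)=1-\xi_\nu(\lambda)$, so the integrand in $\Psi_f(\nu)$ is odd.
\end{proof}

\section{The local limit}\label{sec:local}

For $x\in W_n$, let $\nu_{n,x}$ be the spectral measure at $x$ of $D^{-\gamma}$ times the adjacency matrix of the graph on $\PP_n\cup\{x\}$. All our results rest on the following theorem.

\begin{theorem}\label{thm:local}
There is a symmetric random probability measure $\nu=\nu(\PP)$, given by a measurable function of $\PP$ that depends only on $d$, such that for every bounded continuous function $\phi$ on the space of probability measures,
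\[
\frac1n\int_{W_n}\E\big|\phi(\nu_{n,x})-\phi(\nu(\PP-x))\big|^2\dd x\to0 .
\]
In setting {\rm(T)} we also have $\nu_{n,0}\to\nu$ in probability.
\end{theorem}

We define $\mu_d:=\E\nu$.

\subsection{Key ingredients}

In setting (T), the Fourier coefficients of the kernel of $H_n$ are
\[
K_n(k):=D^{-\gamma}\int_{|y|\le r}\ee(-k\cdot y)\dd y=D^{-\gamma}\Big(\frac r{|k|}\Big)^{d/2}J_{d/2}(2\pi r|k|),
\]
with $K_n(0)=D^{1-\gamma}=o(n)$. Put
\[
a(k):=\pi^{-1}\kappa_d^{-\gamma}|k|^{-(d+1)/2},\qquad\theta_n(k):=2\pi r|k|-(d+1)\pi/4 .
\]
The classical asymptotics of the Bessel function give, for $k\ne0$,
\begin{equation}\label{eq:bessel}
|K_n(k)|\le Ca(k),\qquad|K_n(k)-a(k)\cos\theta_n(k)|\le\frac{Ca(k)}{r|k|}.
\end{equation}
Note that $a$ is integrable near the origin, because $d\ge2$, and that $a^2$ is integrable at infinity.

A \emph{cutoff} is a smooth function $\chi\colon\R^d\to[0,1]$ with compact support in $\R^d\setminus\{0\}$. We write $b:=\chi a$. For a finite set of points in $W_n$, let $v_k$ be the column vector with entries $n^{-1/2}\ee(k\cdot x)$, and define
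\begin{equation}\label{eq:trunc}
H_n^\chi:=\sum_{k\in\Lambda_n}b(k)\cos\vartheta_n(k)\,v_kv_k^* .
\end{equation}
We use two choices of phases. The \emph{geometric phases} are $\vartheta_n=\theta_n$. The \emph{random phases} $\vartheta_n(k)$, $k\in\Lambda_n$, are uniform on $[0,2\pi)$ and independent of each other and of $\PP$. The next lemma contains the only property of the phases that we need in this section.

\begin{lemma}[Equidistribution]\label{lem:phase}
Assume $r\to\infty$ and $r\le L/2$. Let $w_1,\dots,w_l\in\R^d$ be distinct, let $w_s^n\in\Lambda_n$ converge to $w_s$, and let $j\in\Z^l\setminus\{0\}$. For every $\psi\in C_c(\R^d)$ and both choices of phases,
\[
S_n(\psi):=\frac1n\sum_{k\in\Lambda_n}\psi(k)\exp\Big(i\sum_{s=1}^lj_s\vartheta_n(k+w_s^n)\Big)\to0 .
\]
For random phases the convergence is in $L^2$.
\end{lemma}

\begin{proposition}\label{prop:trunc}
Let $\chi$ be a cutoff, and let $\nu_n^\chi$ be the spectral measure at $0$ of the matrix \eqref{eq:trunc} on $\PP_n\cup\{0\}$. Then $\nu_n^\chi$ converges in probability to a symmetric random probability measure $\nu^\chi$. The limit is a function of $\PP$ alone, and it is the same for both choices of phases and all sequences of radii.
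\end{proposition}

We first deduce the theorem from these two statements.

\begin{proof}[Proof of Theorem \ref{thm:local}]
\textbf{Step 1. Removal of the cutoff.}
Consider setting (T) and geometric phases. Let $0<\delta<1$ and let $\chi$ be a cutoff equal to $1$ on $\{\delta\le|k|\le1/\delta\}$. On $\PP_n$ write $H_n=H_n^\chi+M_1+M_2$, where
\[
M_1:=\sum_{|k|<\delta}\big(K_n(k)-b(k)\cos\theta_n(k)\big)v_kv_k^* .
\]
Then $\rank M_1\le Cn\delta^d$ for large $n$. The diagonal entries of $H_n$ vanish, those of $H_n^\chi$ tend to zero by Lemma~\ref{lem:phase}, and those of $M_1$ are bounded by $C\delta^{(d-1)/2}+o(1)$. Off the diagonal, $M_2$ is given by a kernel with Fourier coefficients $(K_n-b\cos\theta_n)\mathbf 1\{|k|\ge\delta\}$. By \eqref{eq:parseval} and \eqref{eq:bessel},
\[
\limsup_n\frac1n\E\|M_2\|_\HS^2\le C\delta^{d-1}+\int_{|k|>1/\delta}a^2\dd k\le C\delta .
\]
Apply Lemma~\ref{lem:res} and keep only the diagonal entries. The Mecke formula and translation invariance give
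\[
\limsup_n\E|g_{\nu_{n,0}}(z)-g_{\nu_n^\chi}(z)|^2\le C(\eta^{-2}+\eta^{-4})\delta .
\]
By Proposition~\ref{prop:trunc} the same bound holds with $\nu^\chi$ in place of $\nu_n^\chi$. Hence $g_{\nu^\chi}(z)$ converges in $L^2$ as $\delta\to0$, and $g_{\nu_{n,0}}(z)$ converges in $L^2$ to the same limit as $n\to\infty$.

Along a subsequence, the latter convergence holds almost surely for a countable dense set of $z$. So the limit is $g_\nu(z)$ for a random measure $\nu=\nu(\PP)$ of mass at most one. The number of eigenvalues of $H_n$ outside $[-t,t]$ is at most $\rank M_1+t^{-2}\|H_n^\chi+M_2\|_\HS^2$. Therefore
\[
\limsup_n\E\nu_{n,0}(\R\setminus[-t,t])\le C\delta^d+C_\chi t^{-2},
\]
and $\nu$ has mass one almost surely. Thus $\nu_{n,0}\to\nu$ in probability, and
\begin{equation}\label{eq:chilimit}
\nu^\chi\to\nu\quad\text{in probability as }\delta\to0 .
\end{equation}
In particular $\nu$ is symmetric and does not depend on the radii.

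\smallskip
\textbf{Step 2. Other roots.}
Let $Y_R(\PP):=\E[g_\nu(z)\mid\PP\cap B(0,R)]$, which tends to $g_\nu(z)$ in $L^2$ as $R\to\infty$. If $B(x,R)\subseteq W_n$, then $(\nu_{n,x},Y_R(\PP-x))$ has the same law as $(\nu_{n,0},Y_R(\PP))$. The remaining $x$ have volume $o(n)$. Letting $n\to\infty$ and then $R\to\infty$, we get
\begin{equation}\label{eq:gconv}
\frac1n\int_{W_n}\E|g_{\nu_{n,x}}(z)-g_{\nu(\PP-x)}(z)|^2\dd x\to0 .
\end{equation}

\smallskip
\textbf{Step 3. The cube.}
In setting (C), the Euclidean and toroidal matrices differ only in the rows of points within distance $r$ of $\partial W_n$. Their difference has expected rank $o(n)$. By Lemma~\ref{lem:res} and the Mecke formula, \eqref{eq:gconv} holds in setting (C) as well.

Finally, let $U_n$ be uniform on $W_n$ and independent of $\PP$. The metric $\sum_{j\ge1}2^{-j}|g_{\nu_1}(i+1/j)-g_{\nu_2}(i+1/j)|$ induces the weak topology. By \eqref{eq:gconv}, the distance between $\nu_{n,U_n}$ and $\nu(\PP-U_n)$ tends to zero in probability. Since the law of $\nu(\PP-U_n)$ does not depend on $n$, it follows that $\phi(\nu_{n,U_n})-\phi(\nu(\PP-U_n))\to0$ in probability, and hence in $L^2$.
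\end{proof}

\subsection{Proof of Lemma \ref{lem:phase}}

For random phases and large $n$, each summand is centered and independent of all but at most $l^2$ others. Hence $\E|S_n(\psi)|^2=O(1/n)$.

For geometric phases, the exponential is a constant multiple of $\ee(r\Phi_n(k))$, where $\Phi_n(k):=\sum_sj_s|k+w_s^n|$. Put $\Phi(k):=\sum_sj_s|k+w_s|$ and $U:=\R^d\setminus\{-w_1,\dots,-w_l\}$. Let $t_n:=\lceil L/r\rceil/L$. Then $rt_n\in[1,3/2]$ and $t_n\to0$. It suffices to treat subsequences along which $rt_n\to\omega\in[1,3/2]$.

The lattice $\Lambda_n$ is invariant under the shift by $t_n$ in the first coordinate. This shift changes $r\Phi_n$ by $\omega\partial_1\Phi+o(1)$, locally uniformly on $U$. Shifting the summation variable therefore gives
\begin{equation}\label{eq:shift}
S_n\big(\varphi\cdot(1-\ee(\omega\partial_1\Phi))\big)\to0\qquad\text{for every }\varphi\in C_c(U).
\end{equation}
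The function $\partial_1\Phi$ is real-analytic on $U$, which is connected since $d\ge2$. It is not constant, because it has no limit at $-w_s$ when $j_s\ne0$. So the open set $U':=\{k\in U:\omega\partial_1\Phi(k)\notin\Z\}$ has a complement of measure zero. By \eqref{eq:shift}, $S_n(\psi)\to0$ for all $\psi\in C_c(U')$. These functions are dense in $L^1(\R^d)$, and $\limsup_n|S_n(\psi)|\le\|\psi\|_1$ for every $\psi\in C_c(\R^d)$. The lemma follows. \qed

\subsection{Proof of Proposition \ref{prop:trunc}}

We show that each moment of $\nu_n^\chi$ converges in $L^2$.

\smallskip
\textbf{Step 1. Expansion over closed walks.}
The entries of $H_n^\chi$ are $h_n(x-y)$, where $h_n(y):=n^{-1}\sum_kb(k)\cos\vartheta_n(k)\,\ee(k\cdot y)$. For $m\ge1$, with $x_0=x_m=0$,
\[
\int\lambda^m\dd\nu_n^\chi=\sum_{x_1,\dots,x_{m-1}\in\PP_n\cup\{0\}}\ \prod_{\ell=0}^{m-1}h_n(x_\ell-x_{\ell+1}).
\]
The coincidences among the $x_\ell$ define a partition $\tau$ of $\Z/m\Z$. Let $\Gamma_\tau$ be the connected directed multigraph whose vertices are the blocks of $\tau$, with an edge $\ell$ from the block of $\ell$ to the block of $\ell+1$. Let $V$ be the set of blocks not containing $0$. By \eqref{eq:chaos},
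\begin{equation}\label{eq:mom}
\int\lambda^m\dd\nu_n^\chi=\sum_\tau\sum_{J\subseteq V}I_{|J|}(u^n_{\tau,J}).
\end{equation}
Here $u^n_{\tau,J}$ is the function on $W_n^J$ obtained from the product of $h_n$ over the edges of $\Gamma_\tau$ by placing the block of $0$ at the origin and integrating out the vertices in $V\setminus J$.

Assign a vector $k_\ell\in\R^d$ to each edge. The divergence at a vertex is the sum over its outgoing edges minus the sum over its incoming edges. Fix a spanning tree, and let $q$ be the list of values on the other $\beta:=m-|V|\ge1$ edges. The assignment is determined by $q$ and the divergences on $V$, as one sees by solving from the leaves of the tree. This linear bijection and its inverse have integer coefficients. For $p\in(\R^d)^J$, let $k_\ell(p,q)$ be the assignment with divergence $p$ on $J$ and zero on $V\setminus J$. Inserting the Fourier series of $h_n$, we find that $u^n_{\tau,J}$ has the Fourier coefficients
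\[
\hat u^n_{\tau,J}(p)=n^{-\beta}\sum_{q\in\Lambda_n^\beta}\ \prod_\ell b(k_\ell(p,q))\cos\vartheta_n(k_\ell(p,q)),\qquad p\in\Lambda_n^J .
\]

\smallskip
\textbf{Step 2. Averaging of the phases.}
Call two edges equivalent if their linear maps $k_\ell(\cdot,\cdot)$ coincide. Define
\[
c_{\tau,J}:=\prod_{\text{classes }\mathcal C}\frac1{2\pi}\int_0^{2\pi}(\cos\theta)^{|\mathcal C|}\dd\theta,\qquad
\hat u_{\tau,J}(p):=c_{\tau,J}\int\prod_\ell b(k_\ell(p,q))\dd q .
\]
The integrand is smooth and compactly supported in $(p,q)$. So $\hat u_{\tau,J}$ is the Fourier transform of a Schwartz function $u_{\tau,J}$, which is a constant if $J=\emptyset$. We claim that
\begin{equation}\label{eq:kernel}
n^{-|J|}\sum_{p\in\Lambda_n^J}\E\big|\hat u^n_{\tau,J}(p)-\hat u_{\tau,J}(p)\big|^2\to0,
\end{equation}
where the expectation refers to the phases.

Since $\Gamma_\tau$ is a closed walk, adding the same vector to every $k_\ell$ changes no divergence. Writing $q=(k,k+q_2',\dots,k+q_\beta')$, we thus have $k_\ell(p,q)=k+w_{\mathcal C}(p,q')$ for $\ell\in\mathcal C$, with pairwise distinct linear maps $w_{\mathcal C}$. For almost every $(p,q')$ their values are distinct. Moreover, $\prod_\ell\cos\vartheta_n(k_\ell)-c_{\tau,J}$ is a fixed linear combination of the exponentials $\exp(i\sum_{\mathcal C}j_{\mathcal C}\vartheta_n(k+w_{\mathcal C}))$ with $j\ne0$. Consider
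\[
\frac1n\sum_{k\in\Lambda_n}\Big(\prod_\ell b(k_\ell)\Big)\Big(\prod_\ell\cos\vartheta_n(k_\ell)-c_{\tau,J}\Big)
\]
as a function of $(p,q')$, extended from the lattice by rounding. These functions are uniformly bounded and supported in a fixed compact set. By Lemma~\ref{lem:phase} and the uniform continuity of $b$, they tend to zero in mean square at almost every $(p,q')$. By dominated convergence and the Cauchy--Schwarz inequality, we may therefore replace the product of cosines by $c_{\tau,J}$ in \eqref{eq:kernel}. What remains is a Riemann sum that approximates $\hat u_{\tau,J}(p)$ uniformly in $p$. This proves \eqref{eq:kernel}.

The numbers $\hat u_{\tau,J}(p)$ are the Fourier coefficients of the periodization of $u_{\tau,J}$. Restricted to $W_n^J$, this periodization converges to $u_{\tau,J}$ in $L^2$. Hence $\E\|u^n_{\tau,J}-u_{\tau,J}\|_2^2\to0$ by Parseval's identity, and \eqref{eq:mom} gives
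\[
\int\lambda^m\dd\nu_n^\chi\to X_m:=\sum_\tau\sum_{J\subseteq V}I_{|J|}(u_{\tau,J})\qquad\text{in }L^2 .
\]

\smallskip
\textbf{Step 3. The moment problem.}
If $m$ is odd, some class has odd size, so $X_m=0$. For even $m$ we have $X_m\ge0$ and
\begin{equation}\label{eq:moments}
\E X_m=\sum_\tau c_{\tau,\emptyset}\int_{(\R^d)^\beta}\prod_{\ell=0}^{m-1}b(k_\ell(q))\dd q .
\end{equation}
Each integral is at most $\|b\|_1^\beta\|b\|_\infty^{m-\beta}$, and there are at most $m!$ partitions. Thus $\sum_mX_mt^m/m!<\infty$ almost surely for some $t>0$. Every subsequence has a further subsequence along which all moments of $\nu_n^\chi$ converge almost surely. By the method of moments, $\nu_n^\chi$ converges along it to the unique probability measure $\nu^\chi$ with moments $X_m$. This measure is symmetric, and the $X_m$ depend only on $\PP$ and $\chi$. \qed

\medskip
By \eqref{eq:chilimit}, $\mu_d$ is the weak limit of the laws $\E\nu^\chi$, which are determined by their moments \eqref{eq:moments}.

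\section{Proof of Theorem \ref{thm:deloc}--Delocalization}\label{sec:deloc}

The following estimate excludes atoms of $\nu$, including atoms at random locations.

\begin{proposition}\label{prop:golden}
There are $C,\eta_0>0$, depending only on $d$, such that for $0<\eta=\im z\le\eta_0$,
\[
\eta\,\E|g_\nu(z)|^2\le C\eta^{1/8}\big(1+|g_{\mu_d}(z)|\big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:deloc}]
If $\nu$ has an atom of mass $s$ at $\lambda_0$, then $|g_\nu(\lambda+i\eta)|\ge s/(2\eta)$ for $|\lambda-\lambda_0|\le\eta$. Hence for each $B>0$ and small $\eta$,
\[
\frac12\E\sup_{|\lambda_0|\le B}\nu(\{\lambda_0\})^2\le\int_{-B-1}^{B+1}\eta\,\E|g_\nu(\lambda+i\eta)|^2\dd\lambda\le C_B\,\eta^{1/8}\log\frac1\eta .
\]
Letting $\eta\to0$, we see that $\nu$ almost surely has no atoms. In particular, $\mu_d$ has none.

Let $\mathrm{at}(\cdot)$ denote the mass of the largest atom of a probability measure. This function is upper semicontinuous. For any orthonormal eigenbasis, $\sum_j|\psi_j(x)|^4\le\max_j|\psi_j(x)|^2$, which is at most the largest atom of the spectral measure at $x$. By the Mecke formula, the quantity in Theorem~\ref{thm:deloc} is thus bounded by a random variable with mean $\E\,\mathrm{at}(\nu_{n,U_n})$, where $U_n$ is uniform on $W_n$. By Theorem~\ref{thm:local}, $\nu_{n,U_n}\to\nu$ in distribution, so this mean tends to zero.
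\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:golden}]
We average over the phases in one shell of high frequencies. As in Fermi's golden rule, this produces an imaginary self-energy, which turns out to be much larger than $\eta$. Put
\[
\eps:=\eta^{1/8},\qquad R:=\eta^{-3/4},\qquad S:=\{k\in\Lambda_n:R\le|k|\le2R\},\qquad t:=\frac1{2n}\sum_{k\in S}a(k)^2 .
\]
We keep $z$ fixed and let $n\to\infty$. For large $n$ and $k\in S$ we have, since $d\ge2$,
\begin{equation}\label{eq:scales}
|S|\asymp nR^d,\qquad t\asymp R^{-1}=\eta/\eps^2,\qquad a(k)^2\asymp nt/|S|,\qquad a(k)\le C\eps\eta,\qquad R^{-d}\le\eps^4\eta .
\end{equation}
Let $\chi$ be a cutoff equal to $1$ on $\{R\le|k|\le2R\}$. Put $m:=\E g_{\nu^\chi}(z)$ and $\varrho:=-\im m$. By \eqref{eq:chilimit}, it suffices to prove
\begin{equation}\label{eq:goal}
\eta\,\E|g_{\nu^\chi}(z)|^2\le C\eps(1+|m|)
\end{equation}
with $C$ independent of $\chi$. The left side is at most $\varrho$ by Jensen's inequality, so we may assume $\varrho\ge\eps$.

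Consider $H_n^\chi$ on $\PP_n$ with random phases. Write $H_n^\chi=H^0+\sum_{k\in S}\zeta_kv_kv_k^*$, where $\zeta_k:=a(k)\cos\vartheta_n(k)$. Let
\[
G:=(z-H_n^\chi)^{-1},\qquad T_k:=v_k^*Gv_k,\qquad w_k:=v_k^*G .
\]
A bar denotes the expectation $\E_S$ over the phases in $S$ only; thus $\bar G=\E_SG$ and $\bar w_k=v_k^*\bar G$.

\smallskip
\textbf{Step 1. Most $T_k$ are close to $m$.}
Given the phases, the mean of $n^{-1}\Tr G$ equals that of $g_{\nu_n^\chi}(z)$, and its variance is $O(1/n)$ by \eqref{eq:fock} and Lemma~\ref{lem:cost}. So $n^{-1}\Tr G\to m$ in $L^2$ by Proposition~\ref{prop:trunc}.

Divide $W_n$ into $O(n)$ congruent cubes of side between $1/(2R)$ and $1/R$. For such a cube $Q$, let $Y_Q$ count the ordered pairs of distinct points $x,y\in\PP_n$ with $y-x\in Q$ modulo $L\Z^d$. Then $\E Y_Q=n|Q|$. Expand $\E(Y_Q-\E Y_Q)^4$ by the Mecke formula. The terms in which one of the four pairs is disjoint from the other three cancel. In every other term the pairs form at most two connected components, each contributing $O(n)$. Hence $\mathbb P(Y_Q>2n|Q|)=O(n^{-2})$, and the event
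\[
\mathcal E:=\{|\PP_n|\le2n\text{ and }Y_Q\le2nR^{-d}\text{ for all }Q\}
\]
has probability tending to one. It does not depend on the phases.

We have $T_k-n^{-1}\Tr G=n^{-1}\sum_{x\ne y}G(x,y)\ee(k\cdot(y-x))$, and we bound the sum of squares as in the large sieve. The weight $e^{-\pi|k|^2/R^2}$ is at least $e^{-4\pi}$ on $S$, and by Poisson summation
\[
\sum_{k\in\Lambda_n}e^{-\pi|k|^2/R^2}\ee(k\cdot u)=nR^d\sum_{u'\in u+L\Z^d}e^{-\pi R^2|u'|^2}.
\]
Put $u=(y-x)-(y'-x')$. On $\mathcal E$, the sum of the right side over all pairs $x'\ne y'$ is at most $Cn^2$. Expanding the square and using Schur's test, we obtain on $\mathcal E$
\[
\sum_{k\in S}|T_k-n^{-1}\Tr G|^2\le C\|G\|_\HS^2=C\eta^{-1}|\im\Tr G| .
\]
Write $\langle Z_k\rangle:=|S|^{-1}\sum_{k\in S}\E[Z_k;\mathcal E]$. Then $\langle|T_k-m|^2\rangle\le CR^{-d}\varrho/\eta+o(1)$. Also $\|w_k\|^2=|\im T_k|/\eta$. Using \eqref{eq:scales} and $\varrho\ge\eps$, we conclude that for large $n$,
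\begin{equation}\label{eq:Tk}
\langle|T_k-m|^2\rangle\le C\eps^2\varrho^2,\qquad\langle\|\bar w_k\|^4\rangle\le\langle\|w_k\|^4\rangle\le C\varrho^2/\eta^2 .
\end{equation}

\smallskip
\textbf{Step 2. An equation for $\bar G$.}
Let $w_k^0$ be $w_k$ with $\zeta_k$ set to zero. It is independent of $\zeta_k$, and the resolvent identity gives $w_k=(1+\zeta_kT_k)w_k^0$. On $\mathcal E$ we have $|T_k|\le2/\eta$, so $|\zeta_kT_k|\le C\eps\le1/2$ if $\eta_0$ is small. Since $\zeta_k$ has mean zero and variance $a(k)^2/2$, on $\mathcal E$ we get
\[
\E_S[\zeta_kw_k]=\E_S[\zeta_k^2T_kw_k^0]=\tfrac12a(k)^2m\,\bar w_k+y_k,\qquad
\|y_k\|\le Ca(k)^2\,\E_S\big[(|T_k-m|+\eps|m|)\|w_k\|\big].
\]
Let $\Sigma:=\frac12\sum_{k\in S}a(k)^2v_kv_k^*\ge0$. Averaging the identity $(z-H_n^\chi)G=I$ yields
\[
(z-H^0-m\Sigma)\bar G=I+\sum_{k\in S}v_ky_k .
\]
Multiply on the left by $\bar G^*$ and take the imaginary part of the trace:
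\[
\eta\|\bar G\|_\HS^2+\varrho\Tr(\bar G^*\Sigma\bar G)\le-\im\Tr\bar G+\sum_{k\in S}\|\bar w_k\|\,\|y_k\| .
\]
The first term on the right is nonnegative and has mean $(\varrho+o(1))n$. By H\"older's inequality, \eqref{eq:scales}, \eqref{eq:Tk} and $\varrho\le|m|$, the expectation of the second on $\mathcal E$ is at most $Cnt\,\eps|m|\,\varrho/\eta$. Hence for large $n$,
\begin{equation}\label{eq:energy}
\frac1n\E[\Tr(\bar G^*\Sigma\bar G);\mathcal E]\le2+\frac{Ct\eps|m|}{\eta}.
\end{equation}

\smallskip
\textbf{Step 3. Comparison of $\Sigma$ with $tI$.}
The diagonal entries of $\Sigma$ equal $t$. By \eqref{eq:parseval}, $\E\|\Sigma-tI\|_\HS^2=\frac14\sum_{k\in S}a(k)^4\le Cnt^2R^{-d}$. So the spectral projection $\Pi$ of $\Sigma$ onto $[0,t/2)$ has expected rank at most $CnR^{-d}$. Since $I\le(2/t)\Sigma+\Pi$ and $\|\bar G\|\le1/\eta$,
\[
\|\bar G\|_\HS^2\le\frac2t\Tr(\bar G^*\Sigma\bar G)+\frac{\rank\Pi}{\eta^2}.
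\]
The complement of $\mathcal E$ contributes $o(n)$ to $\E\|\bar G\|_\HS^2$. By \eqref{eq:scales} and \eqref{eq:energy},
\[
\limsup_n\frac\eta n\E\|\bar G\|_\HS^2\le C(\eps^2+\eps|m|+\eps^4).
\]
On the other hand, keeping only the diagonal and using the Mecke formula, $n^{-1}\E\|\bar G\|_\HS^2\ge\E|\E_Sg_{\nu_n^\chi}(z)|^2$. This tends to $\E|g_{\nu^\chi}(z)|^2$, because the limit in Proposition~\ref{prop:trunc} does not depend on the phases. This proves \eqref{eq:goal}.
\end{proof}

\section{Proof of Theorem \ref{thm:lln}--The limit law}\label{sec:lln}

Let $N(M,\lambda)$ be the number of eigenvalues of $M$ larger than $\lambda$. The tail of $\mu_d$ comes from the next result. In terms of $A_n$, it covers all eigenvalues between the bulk scale $D^\gamma$ and the edge scale $D$.

\begin{proposition}\label{prop:weyl}
In setting {\rm(T)}, let $\lambda_n\to\infty$ with $\lambda_n=o(D^{1-\gamma})$. Then $N(H_n,\lambda_n)/(n\lambda_n^{-\alpha})\to c_d$ in probability.
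\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:lln}]
For $f\in\FF$, the Mecke formula and Theorem~\ref{thm:local} give $n^{-1}\E\Tr f(H_n)\to\int f\dd\mu_d$. By \eqref{eq:fock} and Lemma~\ref{lem:cost}, $\Var\Tr f(H_n)\le n\|f\|_\FF^2$. Since $\FF$ contains the constants and $C_c^1(\R)$, the convergence follows for all bounded continuous $f$. We already know that $\mu_d$ is symmetric and has no atoms.

For $\rho\ge1$, add to $\PP$ an independent Poisson process of intensity $\rho-1$. Let $H_n^{(\rho)}$ be $D^{-\gamma}$ times the resulting adjacency matrix, with $W_n$, $r$ and $D$ unchanged. Dilating space by $\rho^{1/d}$ gives our model with volume $\rho n$, radius $\rho^{1/d}r$ and mean degree $\rho D$. If $H_{\rho n}$ denotes the rescaled matrix of that model, then
\begin{equation}\label{eq:scaling}
H_n^{(\rho)}\overset{\mathrm d}{=}\rho^\gamma H_{\rho n}.
\end{equation}
Put $T(\lambda):=\mu_d((\lambda,\infty))$. Since $\mu_d$ does not depend on the radii, $n^{-1}N(H_n^{(\rho)},\lambda)\to\rho T(\rho^{-\gamma}\lambda)$ in probability. By interlacing, each added point increases $N(\cdot,\lambda)$ by at most one. Hence $\rho T(\rho^{-\gamma}\lambda)\le T(\lambda)+\rho-1$, and so
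\[
0\le T(\rho^{-\gamma}\lambda)-T(\lambda)\le\rho-1\qquad(\lambda>0,\ \rho\ge1).
\]
Thus $T$ is locally Lipschitz on $(0,\infty)$ with $|T'(\lambda)|\le1/(\gamma\lambda)$. As $\mu_d(\{0\})=0$, this proves absolute continuity and the bound on the density.

Finally, take any $\lambda_j\to\infty$ and work in setting (T). Choose $n_j$ so large that $\lambda_j\le D_{n_j}^{1-\gamma}/j$ and that $|n_j^{-1}N(H_{n_j},\lambda_j)-T(\lambda_j)|\le\lambda_j^{-\alpha}/j$ with probability at least $1-1/j$. Proposition~\ref{prop:weyl} along $(n_j)$ gives $\lambda_j^\alpha T(\lambda_j)\to c_d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weyl}]
As in \cite{KG}, we use that the sampled low modes are nearly orthonormal. Write $\lambda=\lambda_n$, $\delta:=\lambda^{-2/(d+1)}$ and $s:=n\lambda^{-\alpha}=(\delta L)^d$. The assumptions say that $\delta\to0$ and $\delta r\to\infty$. Fix $\eps\in(0,1/2)$, and fix $B$ so large that $a(k)<1/3$ for $|k|\ge B$. Let $V$ be the matrix with columns $v_k$, $|k|<B\delta$, and let $K$ be the diagonal matrix of the corresponding $K_n(k)$.

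By Lemma~\ref{lem:phase} with $l=1$ and Weyl's criterion, the points $(k,\theta_n(k)\bmod2\pi)$, each with weight $1/n$, equidistribute in $\R^d\times[0,2\pi)$. Apply this with $(\delta L,\delta r)$ in place of $(L,r)$, and use \eqref{eq:bessel} and $a(\delta k)=\lambda a(k)$. For $u\ge1/3$ we get
\begin{equation}\label{eq:count}
\frac{N(K,u\lambda)}s\to\frac1{2\pi}\int_0^{2\pi}\big|\{k\in\R^d:a(k)\cos\theta>u\}\big|\dd\theta=c_du^{-\alpha}.
\end{equation}

The diagonal entries of $VKV^*$ tend to zero. By \eqref{eq:parseval} and \eqref{eq:bessel}, for large $n$,
\[
\E\|H_n-VKV^*\|_\HS^2\le Cn/(B\delta)=Cs\lambda^2/B .
\]
So the number $Z_1$ of eigenvalues of $H_n-VKV^*$ of modulus greater than $\eps\lambda$ has mean at most $Cs/(B\eps^2)$.

The matrix $V^*V$ has $O(B^ds)$ rows and mean $I$, and each entry has variance $1/n$. Since $s=o(n)$, the number $Z_2$ of its eigenvalues outside $[1-\eps,1+\eps]$ has mean $o(s)$. Replace these eigenvalues by $1$ and let $P$ be the square root of the resulting matrix. The nonzero eigenvalues of $VKV^*$ are those of $(V^*V)^{1/2}K(V^*V)^{1/2}$, which differs from $PKP$ by rank at most $2Z_2$. By Ostrowski's theorem, the ordered eigenvalues of $PKP$ are those of $K$ multiplied by factors in $[1-\eps,1+\eps]$. Weyl's inequalities now give
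\[
N\Big(K,\frac{1+\eps}{1-\eps}\lambda\Big)-Z_1-2Z_2\le N(H_n,\lambda)\le N\Big(K,\frac{1-\eps}{1+\eps}\lambda\Big)+Z_1+2Z_2 .
\]
Divide by $s$, use \eqref{eq:count}, and let $n\to\infty$, $B\to\infty$ and $\eps\to0$ in this order.
\end{proof}

\section{Proof of Theorem \ref{thm:clt}--Fluctuations}\label{sec:clt}

Let $F_n:=\Tr f(H_n)$ and $\Delta_f(\PP):=\Psi_f(\nu(\PP))$. By Lemma~\ref{lem:cost}, $\nabla_xF_n=\Psi_f(\nu_{n,x})$ for $x\in W_n$. Theorem~\ref{thm:local} therefore gives
\begin{equation}\label{eq:stab}
\frac1n\int_{W_n}\E\big(\nabla_xF_n-\Delta_f(\PP-x)\big)^2\dd x\to0 .
\end{equation}

\subsection{Variance asymptotics and normal approximation}

By \eqref{eq:fock} and \eqref{eq:stab},
\begin{equation}\label{eq:sigma}
\frac1n\Var F_n\to\sigma_f^2=\|\Delta_f\|_*^2 .
\end{equation}
By Lemma~\ref{lem:cost}(iii), this depends only on the even part of $f$.

Put $Z:=\E[\Delta_f\mid\PP_{<0}]$ and $Z_R:=\E[\Delta_f\mid\PP_{<0}\cap B(0,R)]$, and define
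\[
F_{n,R}:=\int_{W_n}Z_R(\PP-x)\,\big(\PP(\mathrm dx)-\mathrm dx\big).
\]
By \eqref{eq:clark}, \eqref{eq:stab} and Jensen's inequality, $\sigma_f^2=\E Z^2$ and
\begin{equation}\label{eq:approx}
\lim_n\frac1n\E(F_n-\E F_n-F_{n,R})^2=\E(Z-Z_R)^2 .
\end{equation}
The right side tends to zero as $R\to\infty$, by martingale convergence.

The same stochastic integrals over the unit cubes of $\Z^d$ form a stationary random field with finite range of dependence. They are centered and uncorrelated, have variance $\E Z_R^2$, and have all moments because $Z_R$ is bounded. The part of $W_n$ not covered by whole unit cubes has volume $o(n)$, so it contributes $o(n)$ to the variance. The CLT for finitely dependent fields (see \cite{CS}) gives $F_{n,R}/\sqrt n\to\mathcal N(0,\E Z_R^2)$ in distribution. Letting $R\to\infty$ and using \eqref{eq:approx} proves the CLT for $F_n$.

\subsection{Variance positivity}

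By \eqref{eq:sigma}, $\sigma_f^2=0$ if and only if $\Delta_f=0$ almost surely. The criterion \eqref{eq:pos} therefore follows from the next lemma.

\begin{lemma}\label{lem:pos}
Let $f\in\FF$.
\begin{enumerate}
\item[(i)] $\E\Delta_f=\int(f(\lambda)+\gamma\lambda f'(\lambda))\dd\mu_d(\lambda)$.
\item[(ii)] If $\Delta_f=0$ almost surely, then $f(0)=0$.
\end{enumerate}
\end{lemma}

For the last assertion of Theorem~\ref{thm:clt}, let $f$ be even, monotone on $[0,\infty)$ and not identically zero. If $f(0)=0$, then $f$ and $\lambda f'$ have the same constant sign, and $f\ne0$ near infinity. Since $\mu_d$ has unbounded support, the integral in \eqref{eq:pos} is nonzero. So \eqref{eq:pos} holds in either case. It remains to prove the lemma.

\begin{proof}[Proof of Lemma \ref{lem:pos}]
Since $\Delta_f$ does not depend on the setting, we work in (T).

\emph{Part (i).} Let $f_\rho(\lambda):=f(\rho^\gamma\lambda)$. By \eqref{eq:scaling}, $n^{-1}\E\Tr f(H_n^{(\rho)})\to\rho\int f_\rho\dd\mu_d$. The derivative in $\rho$ of the left side is the expected add-one cost at a uniform point of $W_n$ \cite[Chapter 19]{LP}. It is bounded by $\|f\|_\FF$, and by \eqref{eq:stab} for the dilated model it converges to $\E\Delta_{f_\rho}$. Hence
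\[
\rho\int f_\rho\dd\mu_d-\int f\dd\mu_d=\int_1^\rho\E\Delta_{f_u}\dd u .
\]
Dilations act continuously on $L^1(\R)$, so the right side has right derivative $\E\Delta_f$ at $\rho=1$. For the same reason, and because $|\lambda|\dd\mu_d(\lambda)$ has a bounded density, the left side has right derivative $\int(f+\gamma\lambda f')\dd\mu_d$.

\emph{Part (ii).} The idea is that $j$ nearly coincident vertices create about $j$ eigenvalues near zero. Let $x_1,\dots,x_j$ be independent uniform points of $B(0,\delta)$, where $0<\delta<1$. Let $H_n^+$ be the rescaled adjacency matrix after these points are added. By the last statement of Theorem~\ref{thm:local}, $\nabla_0F_n\to\Delta_f=0$ in probability, and the law of $\nabla_xF_n$ does not depend on $x\in W_n$. The law of $\PP\cup\{x_1,\dots,x_i\}$ is absolutely continuous with respect to that of $\PP$. Adding the points one at a time, we obtain
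\begin{equation}\label{eq:zero}
\Tr f(H_n^+)-\Tr f(H_n)\to0\qquad\text{in probability.}
\end{equation}

Let $H_n'$ be the rescaled adjacency matrix of the graph in which each new vertex is instead joined exactly to the neighbors of $x_1$ in $\PP_n$. It differs from $H_n\oplus0_j$ by rank at most two, so
\begin{equation}\label{eq:twins}
|\Tr f(H_n')-\Tr f(H_n)-jf(0)|\le2\|f'\|_1 .
\end{equation}
The matrix $M:=H_n^+-H_n'$ has rank at most $2j$. The symmetric difference of $B(x_i,r)$ and $B(x_1,r)$ has volume at most $C\delta r^{d-1}$, so
\[
\E\|M\|_\HS^2\le D^{-2\gamma}(Cj\delta r^{d-1}+j^2)\le Cj\delta+o(1).
\]
The function $N(H_n^+,\cdot)-N(H_n',\cdot)$ is bounded by $2j$. By Lidskii's inequality, its $L^1$ norm is at most the trace norm of $M$, hence at most $\sqrt{2j}\|M\|_\HS$. Therefore, for every $B>0$,
\[
|\Tr f(H_n^+)-\Tr f(H_n')|\le2j\int_{\{|f'|>B\}}|f'|\dd\lambda+B\sqrt{2j}\,\|M\|_\HS .
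\]
Combine this with \eqref{eq:zero} and \eqref{eq:twins}, and let $n\to\infty$, $\delta\to0$ and $B\to\infty$ in this order. We get $j|f(0)|\le2\|f'\|_1$ for every $j$, so $f(0)=0$.
\end{proof}

\section{Other types of random spatial networks}\label{sec:other}

\subsection{$k$-nearest neighbor graphs}

Join two points of $\PP_n$ if one of them is among the $k$ nearest Euclidean neighbors of the other, and let $A_n'$ be the adjacency matrix. For fixed $k$, a CLT for polynomial statistics of $A_n'$ is given in \cite{HNO}. For growing $k$, the law $\mu_d$ appears again.

\begin{corollary}
Let $d\ge3$, $k=k_n\to\infty$ and $k=o(n)$. Then the ESD of $k^{-\gamma}A_n'$ converges in probability to $\mu_d$, and the conclusion of Theorem~\ref{thm:deloc} holds for $A_n'$.
\end{corollary}

\begin{proof}
Compare with the RGG in setting (C) with $D=k$. For $x\in\PP_n$, the set of its $k$ nearest neighbors and the set of its neighbors in the RGG are nested. They thus differ in at most $|\deg(x)-k|$ points, where $\deg$ is the degree in the RGG. If $B(x,r)\subseteq W_n$, this number has mean at most $\sqrt k$. The expected number of the other points $x$ is $o(n)$. Hence $k^{-\gamma}A_n'=H_n+M_1+M_2$, where $\E\rank M_1=o(n)$ and
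\[
\E\|M_2\|_\HS^2\le2nk^{1/2-2\gamma}=o(n),
\]
since $2\gamma>1/2$ for $d\ge3$. By Lemma~\ref{lem:res}, the normalized traces of the two resolvents have the same limit, and \eqref{eq:gconv} holds for the nearest neighbor graph too. The proof of Theorem~\ref{thm:deloc} uses nothing else about the finite graph.
\end{proof}

\subsection{Outlook}

Several questions remain open. In the plane, the fluctuations of the distance to the $k$-th neighbor contribute on the scale $k^\gamma$, so the comparison above breaks down. In the cube with $r\asymp L$, the boundary affects a positive fraction of the vertices, and we expect a limit that depends on $r/L$. We do not have a closed formula for $\mu_d$, and we do not know whether $\sigma_f^2$ vanishes only for odd $f$. Finally, our results are qualitative, and rates in Theorems~\ref{thm:clt} and \ref{thm:deloc} would require a quantitative form of Theorem~\ref{thm:local}.

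\end{document}
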